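# Curves of maximal genus under flag conditions: the quadratic range

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $G(r;s_1,\dots,s_l)$ be the largest arithmetic genus of an integral nondegenerate curve of degree $s_1$ in $\mathbf P^r$ lying, for $2\le i\le l$, on no variety of dimension $i$ and degree $<s_i$. Assuming only $s_i\ge16s_{i+1}^2$, we prove that every extremal curve lies on a unique flag of degrees $s_1,\dots,s_l$. We also give an explicit upper bound for $G$. For all $r$ and $l$ it equals $G$ for a positive proportion of the degrees, though it is not always attained. We prove Di Gennaro's hierarchical structure theorem under a lower bound for $s_i$ which is quadratic in $s_{i+1}$, with a coefficient depending on the later degrees. The exponent two is optimal. Finally, we compute the main term of the remainder in his recurrence formula.

Halphen's theorem, proved by Gruson and Peskine [GP], describes the space curves of degree $d>s^2-s$ having the largest genus among those on no surface of degree $<s$. For $d\gg s$ it was extended to $\mathbf P^r$ by Eisenbud and Harris [EH] and by Chiantini, Ciliberto and Di Gennaro [CCD]. The latter authors then imposed conditions in several dimensions at once. They obtained a sharp bound in $\mathbf P^4$ [CCD1], and in general a bound and a flag through each extremal curve [CCD2]. Di Gennaro [D] showed that the curve sections of this flag are again extremal. We prove these structural results under much weaker conditions on the degrees, and sharpen the formula for the genus.

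Some notation is needed first. Varieties are integral, projective and complex unless another field is named. Curves and members of flags are nondegenerate. Let $1\le l\le r-1$, $n=r-l$ and $s_l>n$, and put $s_{l+1}=s_{l+2}=n$. A curve of degree $s_1$ in $\mathbf P^r$ satisfies the *flag condition* $(r;s_1,\dots,s_l)$ if, for $2\le i\le l$, it lies on no $i$-fold of degree $<s_i$. It is *maximal* if its arithmetic genus has the largest possible value $G(r;s_1,\dots,s_l)$. A *flag of degrees* $t_1,\dots,t_j$ is a chain $X_1\subset\dots\subset X_j$ with $\dim X_i=i$ and $\deg X_i=t_i$. Set
$$G_i=G(r-i+1;s_i,\dots,s_l),\qquad Q(d,\sigma,\pi)=\frac{d^2}{2\sigma}+\frac d{2\sigma}(2\pi-2-\sigma).$$

Our bound comes from a substitution rule. A *pattern of period* $\sigma$ is a sequence $c:\mathbf Z\to\mathbf Z$ with $c(x+\sigma)=c(x)+1$ and $c(1-x)=-1-c(x)$. Let $o$ be the position of its first nonnegative term, and call $\gamma=1-o$ its *genus*. For $d\ge2\gamma+\sigma$, form $T_dc$ by replacing each term $c(y)$ with the *block*
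$$c(y-d)+1,\ c(y-d)+2,\ \dots,\ c(y),$$
placed so as to end at position $e(y)=\sum_{y-d<u\le y}(c(u)+1)$. This is a pattern of period $d$. Define
$$c_{l+1}(x)=\lfloor(x-1)/n\rfloor,\qquad c_i=T_{s_i}c_{i+1},$$
and write $o_i$, $\gamma_i$, $e_i$ for the data of $c_i$.

The genus also counts the negative terms after the first $0$. For instance, $n=1$ and $s_l=4$ give the blocks $\dots,(-3,-2,-1,0),(-2,-1,0,1),(-1,0,1,2),\dots$, and $\gamma_l=3$. For $l=1$ the number $\gamma_1$ is Castelnuovo's bound, and for $(r,l)=(3,2)$ it is Halphen's.

**Theorem.** *There is an absolute constant $\kappa$ with the following property. Let $l\ge2$, assume*
$$s_i\ge16s_{i+1}^2\qquad(1\le i<l),\tag{1.1}$$
*and let $C$ be a maximal curve. Then:*

*(a) $C=X_1$ for a unique flag of degrees $s_1,\dots,s_l$, and the general curve section $X_i^{(1)}$ of $X_i$ satisfies the flag condition $(r-i+1;s_i,\dots,s_l)$;*

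*(b) $\gamma_1-s_1<G_1\le\gamma_1$;*

*(c) $C$ is arithmetically Cohen–Macaulay (aCM) and $p_a(X_i^{(1)})=G_i$ for all $i$, provided that either $G_1=\gamma_1$ or*
$$s_i\ge\kappa\,s_{i+1}^2\,\frac{s_{i+2}}{s_{i+3}}\qquad(1\le i<l);\tag{1.2}$$

*(d) under (1.2), $G_1=Q(s_1,s_2,G_2)+R$, where $R$ depends on $s_1$ only through its class modulo $s_2$, and*
$$R=-\frac{\theta(1-\theta)}2\Big(\frac{s_2}{s_3}\Big)^2+O\Big(\frac{s_2s_3}{s_4}\Big),$$
*with $\theta$ the fractional part of $s_1s_3/s_2$.*

All implied constants in this paper are absolute. For comparison, [D] requires $s_i>2s_{i+1}^4/(r-i-1)$, together with an inequality whose exponent grows like $\log r$, and gives $|R|\le s_2^3/(r-2)$. The optimality of the exponent two is shown in Remark (i).

To say when the bound is attained, write $s_i=m_is_{i+1}-\epsilon_i$ with $0\le\epsilon_i<s_{i+1}$, for $1\le i\le l$. Starting from $\delta_{i,i+1}=\epsilon_i$, define $\delta_{i,k+1}$ and $b_{i,k}$ for $i<k\le l$ by
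$$o_k+\delta_{i,k}=e_k(o_{k+1}+\delta_{i,k+1})+b_{i,k},$$
with $b_{i,k}\ge0$ as small as possible.

**Proposition.** *Assume (1.1).*

*(a) If $\delta_{i,l+1}=0$ for all $i$, and $\sum_{i<k}b_{i,k}<m_k-\epsilon_k$ for all $k$, then $G_1=\gamma_1$. Choosing $s_l,\dots,s_1$ in turn, one can ensure this by restricting each $s_i$ to a proportion at least $1/(n(2l)^{l-i})$ of the classes modulo $s_{i+1}$.*

*(b) For $l=r-1\ge4$ and any $s_l\ge3$, there are congruence conditions on $s_{l-1},s_{l-2},s_{l-3}$ which force $G_1<\gamma_1$.*

The main tool is an isoperimetric inequality. Call $t=(t_1,\dots,t_j;n)$ a *type* if $t_j>n\ge1$ and $t_i\ge4t_{i+1}^2$ for $i<j$. Put $t_{j+1}=n$ and attach patterns $c_i$ to $t$ as above. Let $\psi_i(x)=\#\{u\le x:c_i(u)\ge0\}$.

The generic hyperplane section $\Gamma$ of a curve $C$ of degree $d$ is a single closed point over the function field $K$ of the space of linear forms. Its residue field $K'$ has degree $d$ over $K$. We write $V$ for the span of $1$ and the affine coordinates, whether in $K'$ or in a function field. Hilbert functions are denoted by $h$, and $p^*(C)=\sum_{i\ge1}(d-h_\Gamma(i))$.

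**Lemma 1.** *Let $t$ be a type and $C\subset\mathbf P^r$ a curve. Assume one of the following:*

*(A) $n=r-j$, and $C$ begins a flag of degrees $t_1,\dots,t_j$;*

*(B) $n=1$, $2\le j<r$, and $C$ begins a flag of degrees $t_1,\dots,t_{j-1}$ whose last member lies on no $j$-fold of degree $<t_j$.*

*Put $\omega(y)=\psi_2(y)-\psi_2(y-t_1)$. Then, for all $i\ge0$:*

*(i) if $c_2(y)\ge0$ and $W\subset K'$ is a $K$-subspace of dimension $\ge\omega(y)$, then $\dim V^iW\ge\omega(y+it_2)$;*

*(ii) if $c_1(x)\ge0$ and $U\subset\mathbf C(C)$ has dimension $\ge\psi_1(x)$, then $\dim V^iU\ge\psi_1(x+it_1)$;*

*(iii) $p_a(C)\le p^*(C)\le\gamma_1$.*

The proof uses Hamidoune's isoperimetric method, adapted to fields by Bachoc, Serra and Zémor [BSZ]. It also uses differentiation with respect to the generic hyperplane, as in Green's work [Gr].

We need two more lemmas. The first is a variant of the lifting theorems of Laudal, Gruson–Peskine and Chiantini–Ciliberto (see [CC]). The second is an effective form of the cone construction of [CCD2], Lemma 2.6.

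**Lemma 2.** *Let $X\subset\mathbf P^r$ have dimension $j\le r-2$ and degree $\ge4b^2$. Project its generic zero-dimensional linear section to the plane by two generic affine functions. If the image lies on a curve of degree $\le b$, then $X$ lies on a $(j+1)$-fold of degree $\le b$.*

**Lemma 3.** *Let $D\subset\mathbf P^{r-1}$ be an aCM curve of degree $\sigma$ and arithmetic genus $\pi$. Let $L$ be a line bundle on $D$ of degree $-d$, where $d>2\pi+\sigma$. The cone over $D$ contains an aCM curve $C$ of degree $d$ with $h_\Gamma(i)=h_D(i)-h^0(L(i))$. Away from the vertex, a general ruling contains $m$ smooth points of $C$, where $\lfloor(d-\pi)/\sigma\rfloor\le m\le d/\sigma$.*

*If $L$ is a twist of $\mathcal O_D(-E)$, where $E$ is a set of $\epsilon<\sigma$ smooth points, then*
$$p_a(C)-Q(d,\sigma,\pi)-1=\sum_{i\ge0}(\epsilon-h_E(i))-Q(\epsilon,\sigma,\pi)-\epsilon\ \ge\ -\pi-\sigma.\tag{2.1}$$

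We turn to the proofs. We use freely that $p_a\le p^*$, with equality exactly for aCM curves [EH], and that an integral curve of degree $\sigma$ is $\sigma$-regular [GLP].

We first record some properties of a pattern $c$ of period $\sigma$, with counting function $\psi$. Symmetry gives $\psi(x)-\psi(-x)=x$. Hence $\psi(x)=\max(x,0)$ for $|x|\ge\gamma$, and $c(x)\ge0$ for $x>\gamma$. The function
$$\xi(x)=c(x)+\tfrac12-(x-\tfrac12)/\sigma$$
is periodic, satisfies $\xi(1-x)=-\xi(x)$, and is largest at $o$. So it has a periodic primitive $\Xi$, with $\Xi(x)-\Xi(x-1)=\xi(x)$, and
$$|\xi|<\frac{2\gamma+\sigma}{2\sigma},\qquad|\Xi(x)-\Xi(x')|<\frac{2\gamma+\sigma}4.\tag{3.1}$$

Block $y$ of $c'=T_dc$ has length $d/\sigma+\xi(y)-\xi(y-d)>0$. The identities $e(y+\sigma)=e(y)+d$ and $e(1-y+d-\sigma)=-e(y-1)$ show that $c'$ is a pattern. Its genus is $\gamma'=1-e(o)$. Summing the definition of $\xi$ gives, for any integer $\pi$,
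$$1-e(1-\pi)=Q(d,\sigma,\pi)+1-\Xi(1-\pi)+\Xi(1-\pi-d).\tag{3.2}$$

The function $\omega(y)=\psi(y)-\psi(y-d)$ counts the $u\le y$ with $c(u-d)<0\le c(u)$, and $\omega(y)+\omega(d-y)=d$. The value $i$ occurs $\omega(y-i\sigma)$ times in the blocks up to the $y$-th. Therefore
$$\psi'(e(y))=\sum_{i\ge0}\omega(y-i\sigma),\qquad\gamma'=\sum_{i\ge1}\big(d-\omega(o+i\sigma)\big).\tag{3.3}$$

For a type $t$ and $1\le i\le j$ we have
$$\gamma_i+t_i\le t_i^2/t_{i+1}.\tag{3.4}$$
For $i=j$ this follows from $\gamma_j=\sum_{k\ge1}\max(t_j-1-kn,0)$, treating $t_j<2n$ and $t_j\ge2n$ separately. For $i<j$ it follows inductively from (3.1) and (3.2). In particular all the $c_i$ are defined.

Finally, iterating (3.2) gives
$$\Big|\frac{2\gamma_1-2}{t_1}-F(t)\Big|<1,\qquad\text{where } F(t)=\sum_{i=1}^j\Big(\frac{t_i}{t_{i+1}}-1\Big)-\frac2n.\tag{3.5}$$
Indeed, the error is less than $1/2$ at step $j$, and at most $1/(4t_{i+2})$ at step $i<j$.

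*Proof of Lemma 1.* The argument works over any algebraically closed field of characteristic zero, and the induction uses this. Put $\partial W=\dim VW-\dim W$. For $W\subset K'$ write $w=\dim W$ and $w^*=\operatorname{codim}VW$.

For a pattern $c$, let $\beta(x)=\psi(x+\sigma)-\psi(x)$. This counts the terms $-1$ up to position $x$. For $0\le b<\sigma$, let $\varphi(b)$ be the number of nonnegative terms preceding the $(b+1)$-st term $-1$. Then $\varphi$ is nondecreasing, $\varphi\le\gamma$, and $\varphi(b)\le\psi(x-1)$ whenever $b<\beta(x)$.

Consider the following properties, of a curve and of a closed point respectively:

(P$_c$) every finite-dimensional space $U$ of rational functions with $\partial U=b<\sigma$ has $\dim U\le\varphi(b)$;

(Q$_c$) every $W\subset K'$ with $\partial W=b<\sigma$ has $\min(w,w^*)\le\varphi(b)$.

*Step 1. If $\Gamma$ has degree $d\ge2\gamma+\sigma$ and satisfies* (Q$_c$)*, then* (i) *holds with $c_2=c$.*

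It suffices to treat $i=1$ and $w=\omega(y)$. Suppose $\dim VW<\omega(y+\sigma)$. Put $y^*=d+1-y-\sigma$ and $x=\min(y,y^*)\le d/2$. Then
$$b=\partial W<\beta(y)-\beta(y-d)=\beta(y)+\beta(y^*-1)-\sigma\le\beta(x).$$
The functions $\omega$ and $\psi$ agree up to $d-\gamma$. Hence
$$w^*>\omega(y^*-1)\ge\psi(x-1)\ge\varphi(b).$$
If $y\le d-\gamma$, then $w=\psi(y)>\psi(x-1)$, because $c(y)\ge0$. Otherwise $w\ge d-\gamma>\gamma$. In both cases $w>\varphi(b)$, contradicting (Q$_c$).

*Step 2. If moreover $\Gamma$ is the generic hyperplane section of $C$, then $C$ satisfies* (P$_{c'}$) *for $c'=T_dc$.*

Let $z=\sum\lambda_\alpha z_\alpha$ be the generic affine function, with $z_0=1$. Let $W_i\subset K'$ consist of the values of $f/z^i$, for those $f\in U\otimes K$ vanishing to order at least $i$ at $\Gamma$. Then $\sum_{i\ge0}\dim W_i=\dim U$.

Differentiating $f=z^ig$ with respect to $\lambda_\alpha$ shows that $VW_i\subset W_{i-1}$ for $i\ge1$. The surjection $VU\otimes K\to VW_0$ kills $z(U\otimes K)$, so $\partial U\ge\dim VW_0$.

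Suppose $\dim U>\varphi'(b)$ with $b<d$. Let the $(b+1)$-st term $-1$ of $c'$ lie in block $y$, so that $\omega(y+\sigma)=b+1$. Since $\dim U>\psi'(e(y-1))$, formula (3.3) gives an $i$ with $\dim W_i>\omega(y-1-i\sigma)$. Thus $\dim W_i=\omega(y_1)$ for some $y_1\ge y-i\sigma$ with $c(y_1)\ge0$. By Step 1,
$$\partial U\ge\dim V^{i+1}W_i\ge\omega(y+\sigma)>b.$$

*Step 3. Let $\Gamma$ be a closed point of degree $d\ge4\sigma^2$. Let $W\subset K'$ have $w<\sigma^2$ and $b=\partial W<\sigma$.*

*(α) Suppose a three-dimensional $V_3\subset V$ embeds $\Gamma$ in $\mathbf P^2$, with image on no curve of degree $<\sigma$. Then some $U\subset K(\mathbf P^2)$ has $\dim U=w$ and $\dim V_3U\le w+b$.*

*(β) Suppose $\Gamma$ lies on a geometrically integral curve $D$ of degree $\sigma\ge2$. Then some $U\subset K(D)$ has $\dim U=w$ and $\partial U\le b$.*

For (α), let $M$ be the graded $\operatorname{Sym}V_3$-module generated by $W$ in degree $0$, with relations $\ker(V_3\otimes W\to K')$. Let $\mathcal M$ be its sheaf, of rank $\rho$ and first Chern class $\mu$. For a general linear form $z$, the module $\bar M=M/zM$ is linearly presented in two variables, and $\dim\bar M_1\le b$.

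By Kronecker's classification of matrix pencils ([Ga], Ch. XII), $\bar M$ is a direct sum of modules of two kinds:

- $\bigoplus_{i\ge0}H^0(\mathbf P^1,\mathcal G(i))$, with $\mathcal G$ torsion or $\mathcal G=\mathcal O(k)$, $k\ge0$;
- modules of finite length with Hilbert function $k,k-1,\dots,1$.

So $2\rho+\mu\le b$, and the part $N$ of finite length satisfies $\sum_{i\ge1}\dim N_i\le\binom{b+1}2$.

Let $J_i$ be the cokernel of $M_i\to H^0(\mathcal M(i))$. The snake lemma gives exact sequences $N_i\to J_{i-1}\to J_i$, and $J_i=0$ for large $i$. Hence
$$h^0(\mathcal M)\le w+\binom{b+1}2<d,$$
so $\Gamma$ is not an associated point of $\mathcal M$.

Since $\mathcal M$ is globally generated, the one-dimensional support of its torsion has degree at most $\mu<\sigma$. It therefore misses $\Gamma$. Modulo torsion, the determinant of $\rho$ generically independent sections is a nonzero form of degree at most $\mu$, so it does not vanish at $\Gamma$. Near $\Gamma$ these sections give $\mathcal O^\rho\subset\mathcal M\subset\mathcal M^{**}=\mathcal O^\rho$. Thus $\mathcal M$ is free at $\Gamma$.

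The natural map $\mathcal M\to\mathcal O_\Gamma$ is injective on $W$. So $W$ injects into the generic fibre $K(\mathbf P^2)^\rho$. For $f$ nonconstant and $k\gg0$, the functional $(1,f^k,f^{2k},\dots)$ is injective on $W$. Its image $U$ satisfies all the relations of $W$, which proves (α).

For (β), take $V_3$ general. The plane model of $D$ is smooth at $\Gamma$ since $d>\sigma^2$, and Bézout's theorem gives the hypothesis of (α). Let $\mathcal E$ be the pull-back of $\mathcal M$ to the normalization of $D$, modulo torsion. Its determinant is generated by the forms considered above, so $\deg\mathcal E\le\mu\sigma$.

Let $\mathcal J\subset\mathcal E$ be the image of $\ker(V\otimes W\to K')\otimes\mathcal O(-1)$. Then $\deg\mathcal J\ge-\rho\sigma$. As $\mathcal E/\mathcal J$ is globally generated, its torsion has degree at most $(\mu+\rho)\sigma<d$. Hence $\mathcal E/\mathcal J$ is free at $\Gamma$, and we conclude as before.

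*Step 4. Let $\gamma+\sigma\le\sigma^2$ and $d\ge4\sigma^2$. Then $\Gamma$ satisfies* (Q$_c$) *in case (β) if $D$ satisfies* (P$_c$)*. It does so in case (α) if $c$ is the pattern of the type $(\sigma;1)$.*

Take a counterexample $W$ with $b$ minimal, and then with $w$ minimal. The orthogonal of $VW$ under the trace form is also a counterexample, with $\partial\le b$. So $w^*\ge w$, and
$$w^*-2b\ge(d-5b)/2>\gamma.$$

Choose $u\in V$ generating $K'$ over $K$, and put $W_+=W+uW$ and $W_-=W\cap uW$. Then $w-b\le\dim W_-<w$ and $\partial W_++\partial W_-\le2b$. Also $\operatorname{codim}VW_+\ge w^*-2b>\gamma$. Minimality of $b$ gives $\partial W_+\ge b$, so $\partial W_-\le b$. The minimality of $W$ now gives $\dim W_-\le\varphi(b)$. Hence $w\le\gamma+b<\sigma^2$, and Step 3 applies.

In case (β) this contradicts (P$_c$). In case (α), the blocks show that $\varphi(b)=\binom b2$, independently of $\sigma>b$. Restrict $U$ injectively to a general plane curve of large degree. That curve satisfies (P) for its own pattern by the first paragraph of Step 5, which uses only Steps 1 and 2. So $w\le\binom b2$, again a contradiction.

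*Step 5. The induction.*

Consider a curve in $\mathbf P^{n+1}$. By uniform position [EH], $K'/K$ has no intermediate field, and $\dim V=n+1$ in $K'$. The linear Kneser theorem [HLX] states that, in a separable extension, $\dim AB\ge\dim A+\dim B-\dim H$ for nonzero subspaces $A,B$, where $H$ is the field stabilizing $AB$. So $\partial W\ge n$ whenever $w,w^*>0$. This is (Q) for the pattern $\lfloor(x-1)/n\rfloor$. Step 2 then gives (P) for the curve, which starts the induction in case (A).

In case (B), Lemma 2 and Step 4 give (Q$_{c_j}$) for the generic zero-dimensional section of $X_{j-1}$.

The generic zero-dimensional section of $X_i$ lies on the generic curve section of $X_{i+1}$. Alternating Steps 2 and 4, we reach (Q$_{c_2}$) for $\Gamma$ and (P$_{c_1}$) for $C$.

Step 1 now gives (i). In (ii) we have $\dim U>\psi_1(x-1)$, so $\partial U\ge\beta_1(x)$, and we iterate. For (iii), apply (i) to $W=K$ and $y=o_2$, and use (3.3). $\square$

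*Proof of Lemma 2.* Let $\ell_i=\sum_\alpha p_{i\alpha}z_\alpha$, for $1\le i\le j+2$, be generic affine functions, with $z_0=1$. Let $K$ be the field generated by their $N$ coefficients. Let $\Gamma=X_K\cap\{\ell_3=\dots=\ell_{j+2}=0\}$, and put $u=\ell_1$, $v=\ell_2$.

The residue field $K'$ is purely transcendental over $\mathbf C(X)$, on $u$, $v$ and the $p_{i\alpha}$ with $\alpha\ge1$. The corresponding $N-j$ partial derivatives $\delta$ kill all the $z_\alpha$. Their values on $u$ and on the coefficients $p$ are $0$, $1$ or some $-z_\alpha$.

Take $f\in K[u,v]$ of least degree vanishing at $\Gamma$. We may assume this degree is $b$. Then $f$ is irreducible. Since $u$ generates $K'$, we have $f_v\ne0$, and so $f_v(\Gamma)\ne0$. Differentiating with respect to $p_{2\alpha}$ shows that the element
$$\zeta_\alpha=-f_{p_{2\alpha}}/f_v\quad\text{of}\quad A=K[u,v,1/f_v]/(f)$$
takes the value $z_\alpha$ at $\Gamma$.

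As $A$ is étale over $K[u]$, each $\delta$ lifts to a derivation $\tilde\delta$ of $A$, defined by the same values with $\zeta_\alpha$ in place of $z_\alpha$. Each $\tilde\delta\zeta_\alpha$ is a polynomial of degree $<4b$ divided by $f_v^4$, and it vanishes at $\Gamma$. By Bézout's theorem it is zero. For the same reason $(\ell_i(\zeta))_i=(u,v,0,\dots,0)$.

Thus $N-j$ independent derivations of a field of transcendence degree $N+1$ kill $\zeta$. So the complex variety $Y$ with generic point $\zeta$ has dimension at most $j+1$, and it contains $X$. Its generic section by $j$ hyperplanes contains a curve which $(u,v)$ maps birationally onto $\{f=0\}$. Hence $\dim Y=j+1$ and $\deg Y=b$. $\square$

*Proof of Lemma 3.* Let $A$ be the coordinate ring of $D$, so that the cone is $\operatorname{Proj}A[z]$. Let $m$ be the largest integer with $H^0(L^{-1}(-m))\ne0$. Riemann–Roch gives the stated bounds for $m$. Take $\eta=\sum_{k=0}^mz^k\eta_k$, with $\eta_k\in H^0(L^{-1}(-k))$ general.

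The ideal $\eta\cdot\big(\bigoplus_iH^0(L(i))\big)[z]$ of $A[z]$ has depth $3$. So it defines a one-dimensional aCM scheme $C$ with the stated Hilbert function. Both $L^{-1}$ and $L^{-1}(-1)$ are globally generated. Away from the vertex, $\eta$ therefore moves in a base-point-free system with two-dimensional image. By Bertini's theorem $C$ is integral, and it has degree $m$ over $D$. It is nondegenerate since $d>\sigma$.

For (2.1), write $d=k\sigma+\epsilon$ and sum the identity $h_\Gamma(i)=h_D(i)-h_D(i-k)+h_E(i-k)$. $\square$

*Proof of Theorem.* A curve beginning a flag of degrees $s_1,\dots,s_l$ satisfies the flag condition, and its flag is unique. Indeed, suppose it lies on an $i$-fold $Y\ne X_i$ of degree $\le s_i$. For some $k<i$, the variety $X_k$ is a component of $Y\cap X_{k+1}$. Then $s_k\le s_is_{k+1}$, against (1.1). The same argument applies to the curve sections of the flag.

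Start with a rational normal curve of degree $n$ and apply Lemma 3 repeatedly, taking cones over the flags already built. The first application gives genus $\gamma_l$. The later ones obey (2.1), and by (3.4) they lose at most $1/(8s_{i+2})$ in $(2p_a-2)/s_i$. Writing $s=(s_1,\dots,s_l;n)$, we obtain
$$(2G_1-2)/s_1>F(s)-1.\tag{4.1}$$

Now start from the maximal curve $X_1=C$. For $i<l$, and as long as it is possible, choose $X_{i+1}\supset X_i$ of degree $t_{i+1}<2s_{i+1}$. If we reach $X_l$, put $t=(t_1,\dots,t_l;n)$. If we stop at $X_j$ with $j<l$, put $t=(t_1,\dots,t_j,2s_{j+1};1)$. In both cases Lemma 1 applies, so (3.5) and (4.1) give $F(t)>F(s)-2$.

Put $u_i=t_i-s_i$. The flag condition gives $u_i\ge0$, and $u_1=0$. By (1.1),
$$\frac{t_i}{t_{i+1}}-\frac{s_i}{s_{i+1}}\le u_i-8u_{i+1}.$$
If the construction stopped, summing yields $F(t)-F(s)\le-6s_{j+1}$, which is impossible. Otherwise it yields $F(t)-F(s)\le-7\sum u_i$, so $t=s$. This proves (a). Part (b) follows from Lemma 1, (3.5) and (4.1).

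From now on $C$ is any curve beginning a flag of degrees $s_1,\dots,s_l$. Put $d=s_1$ and $\sigma=s_2$, and let $\Gamma\subset D$ be general hyperplane sections of $C\subset X_2$. By Bézout's theorem, $h_\Gamma(i)=h_D(i)$ for $i\le2\sigma$.

Suppose $p_a(C)=\gamma_1$. By Lemma 1 and (3.3), $C$ is aCM and
$$h_\Gamma(i)=\omega(o_2+i\sigma),\qquad h_C(i)=\psi_1(o_1+id).\tag{4.2}$$
Taking $i=2\sigma$ gives $p_a(D)=\gamma_2$. By induction this proves the first case of (c).

Now assume (1.2). As in [D], we compare $C$ with a curve on a cone, but both estimates must be finer. Put $G_{l+1}=0$, and regard the rational normal curve of degree $n$ as maximal at level $l+1$. We prove by induction on $l$:

(∗) *$p^*(C)\le G_1$, and $G_1$ is attained by a curve of Lemma 3 on the cone over a maximal aCM curve.*

For $l=1$ this has been shown. Let $l\ge2$, and put $\tau=s_3$, $a=\sigma/\tau$ and $\nu=s_3/s_4$. Then $1\le\nu\le a$ and $\gamma_3+\tau\le\tau\nu$. Let $f$ be the function of period $a$ equal to $\frac12u(a-u)$ for $0\le u\le a$. It has Lipschitz constant $a/2$.

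*The upper estimate.* Let $x\ge o_2$ satisfy $h_D(2\sigma)\ge x+2\sigma^2$, and put
$$\Delta(x)=\sum_{i\le2\sigma}\max\big(\psi_2(x+i\sigma)-h_D(i),\,0\big).$$
Lemma 1(i) gives $h_\Gamma(i)\ge\omega(x+i\sigma)$ for $i\ge2\sigma$. Since $h_C(i)\ge\sum_{k\le i}h_\Gamma(k)$, summing and using (3.3) gives
$$h_C(i)\ge\psi_1(e_1(x)+id)-\Delta(x),\qquad p^*(C)\le1-e_1(x)+\Delta(x).\tag{4.3}$$

Put $x_0=1-G_2$. By induction $p^*(D)\le G_2$, so $h_D(i)\ge x_0+i\sigma$ for all $i$. Hence (4.3) applies to $x_0$. Only the $O(a)$ indices with $|x_0+i\sigma|<\gamma_2$ contribute to $\Delta(x_0)$. By Lemma 1(ii) and (b), each contributes at most $\gamma_2-G_2<\sigma$.

Apply this argument one level lower, with $y_0=1-G_3$. There $\Delta=O(\tau\nu)$, so
$$h_D(i)\ge\psi_2(e_2(y_0)+i\sigma)-O(\tau\nu),\qquad G_2\le1-e_2(y_0)+O(\tau\nu).$$
For $l=2$ these inequalities follow directly from Lemma 1. On the other hand, (2.1) gives $G_2\ge Q(\sigma,\tau,G_3)-O(\tau\nu)$. With (3.2) we obtain
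$$x_0=e_2(y_0)+O(\tau\nu),\qquad G_2/\sigma=a/2+O(\nu).\tag{4.4}$$
So each term of $\Delta(x_0)$ is in fact $O(\tau\nu)$, and $\Delta(x_0)=O(\sigma\nu)$. Replacing $x_0$ by $x_0+1$ changes $\Delta$ by $O(\sigma)$.

Next we evaluate (3.2). By (3.1) and (3.2), the blocks of $c_2$ have length $a+O(\nu)$, and
$$\xi_2(e_2(y))=a/2+O(\nu),\qquad e_2(y_0)-e_2(y_0-k)=ka+O(\tau\nu).$$
Within a block, $\xi_2$ increases in steps of $1-1/\sigma$. Its sum over the last $u$ terms is therefore $f(u)+O(a\nu)$, and its sum over the whole block is $O(a\nu)$. A period consists of $\tau$ blocks. Hence, for every $x$,
$$\Xi_2(e_2(y_0))-\Xi_2(x)=f(e_2(y_0)-x)+O(\sigma\nu).$$
Apply this to $x_0$ and to $x_0-d$. With (3.2), (4.3) and (4.4) it gives
$$p^*(C)\le Q(d,\sigma,G_2)-f(d)+O(\sigma\nu).\tag{4.5}$$

If $p_a(D)<G_2$, we may use $x_0+1$ in (4.3). Since $e_1(x_0+1)-e_1(x_0)\ge d/\sigma-2\sigma$, in that case
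$$p^*(C)\le Q(d,\sigma,G_2)-f(d)-d/\sigma+O(\sigma\nu).\tag{4.6}$$

*The lower estimate.* By induction there is a maximal aCM curve $D_0$, of degree $\sigma$ and genus $G_2$, produced by Lemma 3. The general ruling of its cone contains $m$ smooth points of $D_0$, where $a/2\le m\le a$ and $m=a+O(\nu)$.

Let $\epsilon$ be the remainder of $d$ modulo $\sigma$. Write $\epsilon=km+u$ with $0\le u<m$, so that $k\le2\tau$. Let $E$ consist of the $m$ points on each of $k$ general rulings, and of $u$ points on one more. Then
$$\sum_{i\ge0}(\epsilon-h_E(i))\ge k\binom m2+\binom u2=\frac{\epsilon(m-1)-u(m-u)}2.$$
Here $\frac12u(m-u)\le f(u)=f(d)+O(\sigma\nu)$, because $\epsilon=ka+u+O(\tau\nu)$. By (4.4), $Q(\epsilon,\sigma,G_2)+\epsilon=\epsilon a/2+O(\sigma\nu)$. Formula (2.1), applied to $D_0$ and $E$, now gives
$$G_1\ge Q(d,\sigma,G_2)-f(d)-O(\sigma\nu).\tag{4.7}$$

*Conclusion.* The implied constants do not depend on $r$, $l$ or $\kappa$, and (1.2) says that $d/\sigma\ge\kappa\sigma\nu$. So for $\kappa$ large, (4.6) and (4.7) show that $p_a(D)<G_2$ implies $p^*(C)<G_1$.

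If instead $p_a(D)=G_2$, then $D$ is aCM by induction. The curve $C$ is not in the singular locus of $X_2$, since $d>\sigma^2$. Hence $L=\mathcal O_D(-\Gamma)$ is invertible. Lemma 3 gives a curve of genus $p^*(C)$ satisfying the flag condition. This proves (∗), and (c) follows by induction.

The estimate in (d) follows from (4.5) and (4.7). By (∗), $G_1$ is the largest genus that Lemma 3 produces from a maximal $D$. Replacing $L$ by $L(-1)$ raises that genus by
$$d+G_2-1=Q(d+\sigma,\sigma,G_2)-Q(d,\sigma,G_2).$$
So $R$ is periodic in $d$. $\square$

*Proof of Proposition.* (a) Say that a graded module on $X_k$ has *index* $x$ if its Hilbert series is $(1-q)^{-k}\sum_{u\le x}q^{-c_k(u)}$.

We construct aCM varieties $X_{l+1}\supset\dots\supset X_1$ of degrees $s_{l+1},\dots,s_1$. Each $X_k$ will carry effective divisors $B_0,\dots,B_{k-1}$, where $B_0$ is a linear space and $\deg B_i=\delta_{i,k}$ for $i\ge1$. For every $I\subset\{0,\dots,k-1\}$ we require:

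(1) $Z_I=\bigcap_{i\in I}B_i$ has codimension $\ge|I|$ in $X_k$, and $Z_I\cap\operatorname{Sing}X_k$ has codimension $>|I|$;

(2) the module $M_I=\bigoplus_jH^0(\mathcal O(\sum_{i\in I}B_i)(j))$ is Cohen–Macaulay, of index $o_k+\sum_{i\in I}\deg B_i$.

By (1), the $B_i$ are Cartier outside codimension two, and sections are taken on that open set.

For $X_{l+1}$ take a cone over the rational normal curve of degree $n$, which is $\mathbf P^r$ if $n=1$. Let $B_0$ be a ruling, and let the other $B_i$ be zero.

Suppose $X=X_{k+1}$ has been constructed, with hyperplane class $H$, and put $\Pi=B_0$. General cones over the cycle $B_k$ show that the base locus of $|\epsilon_kH-B_k|$ lies in $B_k\cap\operatorname{Sing}X$. Choose a section $\eta_0$ of this system not vanishing identically on $\Pi$.

Choose general forms $g_0,\dots,g_k$ of total degree $m_k-\epsilon_k\ge2$, with $\deg g_0=1$ and $\deg g_i=b_{i,k}$ for $0<i<k$. The hypothesis makes this possible. Put
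$$\eta=\eta_0g_0\cdots g_k+\eta_1,$$
where $\eta_1$ is general in $H^0(\mathcal O(\epsilon_kH-B_k))\cdot(I_\Pi)_{m_k-\epsilon_k}$.

The ideal $\eta M_{\{k\}}(-m_k)$ defines an aCM subscheme $X_k$ of degree $s_k$. The system in which $\eta$ moves has no fixed component and is not composed with a pencil. By Bertini's theorem $X_k$ is integral, and it is smooth outside $\Pi\cup\operatorname{Sing}X$. Put $E_i=\Pi\cap\{g_i=0\}$. The new divisors are
$$B_0'=E_0,\qquad B_i'=B_i|_{X_k}+E_i\quad(0<i<k).$$

We check (1). Intersections of the $B'_i$ are unions of sets $Z_I\cap X_k$ and $Z_I\cap\bigcap_{i\in J}E_i$, with $0,k\notin I$. By (1) on $X$, no component of $Z_I$ or of $Z_I\cap\operatorname{Sing}X$ of the largest permitted dimension lies in $B_k\cup\Pi$. So $X_k$ cuts these components properly. Likewise the general $g_i$ cut $Z_I\cap\Pi$ and $Z_I\cap\Pi\cap\operatorname{Sing}X$ properly. Finally, the derivative of $\eta_1$ normal to $\Pi$ is general. So $X_k$ is generically smooth along finitely many prescribed subvarieties of $X_k\cap\Pi$ not contained in $\operatorname{Sing}X$. Prescribing the components of the sets $Z_I\cap\Pi\cap\bigcap_{i\in J}E_i$ that are of this kind gives (1).

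We check (2). Let $I\subset\{0,\dots,k-1\}$ and $J=I\setminus\{0\}$, and let $y$ be the index of $M_J$. Consider
$$M^-=M_J/\eta M_{J\cup\{k\}}(-m_k)\ \subset\ M^+=M_{J\cup\{0\}}/\eta M_{J\cup\{0,k\}}(-m_k).$$
These modules are Cohen–Macaulay. By the definition of $T_{s_k}$, their indices are $e_k(y)$ and $e_k(y+1)$.

Adding $\Pi$ to a divisor enlarges its module by a Cohen–Macaulay module of rank one over the coordinate ring $P$ of $\Pi$, hence by a free one. So $M^+/M^-\cong(P/h)(c_{k+1}(y+1))$. Here $\deg h$ is the length of block $y+1$, and $g=\prod_{i\in I}g_i$ divides $h$.

The preimage in $M^+$ of the submodule generated by $h/g$ is Cohen–Macaulay, of index $e_k(y)+\deg g$. It agrees in codimension one with the module of $\sum_{i\in I}B_i'$, so it equals that module. Comparing Hilbert polynomials, its index is $o_k+\sum_{i\in I}\deg B_i'$. Taking $I=\{i\}$ gives $\deg B'_i=\delta_{i,k}$. This completes the construction, and $X_1$ has genus $\gamma_1$.

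For the proportion, note that $\delta_{l,l+1}=0$ means $n\mid s_l$. Then $m_k-\epsilon_k$ and all block lengths of $c_k$ are at least $s_k/(2s_{k+1})$. So we may prescribe $\delta_{i,l+1}=0$ and any integers $0\le b_{i,k}<s_k/(2ls_{k+1})$. These choices give at least $s_{i+1}/(n(2l)^{l-i})$ distinct values of $\epsilon_i$.

(b) We saw that $G_1=\gamma_1$ implies $G_i=\gamma_i$ for all $i$, so we may assume $r=5$ and $l=4$. Write $s_4=a\ge3$. Take $\sigma=s_3=ab-1$, and put $p=(a-1)(b-1)$ and $y=o_3+p$. Impose
$$s_2\equiv-p\pmod\sigma,\qquad s_1\equiv o_2-e_2(y)\pmod{s_2}.$$

Block $o_4+j$ of $c_3$ has length $b+a-2$ if $a\mid j$, and length $b-1$ otherwise. Counted from $o_3$, the first seven nonnegative terms of $c_3$ are therefore at
$$0,\ p,\ \sigma-1,\ \sigma,\ 2p+a-1,\ p+\sigma-1,\ p+\sigma.$$
Also $\sigma<2p$.

Suppose $G_1=\gamma_1$. By (4.2), a twist $L$ of $\mathcal O_D(-\Gamma)$ has $h^0(L(i))=\psi_2(e_2(y)+is_2)$ for all $i$. Let $\Gamma'$ be the generic hyperplane section of $D$. It lies on a curve section $D'\subset\mathbf P^3$ of $X_3$, which is aCM of genus $\gamma_3$. Below, $\omega(x)=\psi_3(x)-\psi_3(x-s_2)$.

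By (4.2) for $D$, the twist $L'$ of $\mathcal O_{D'}(-\Gamma')$ of degree $p$ has two independent sections. By Lemma 1(ii), they generate a subsheaf of Euler characteristic at least $y=\chi(L')$. So $L'$ is globally generated.

The image $W_i$ of $H^0(L(i))$ in the residue field of $\Gamma'$ has dimension $\omega(y+i\sigma)$, by (3.3). Lemma 1(i) gives $W_i=V^iW_0$ for $i\ge0$. Now $\dim W_0=2$ and $\dim VW_0=7<8$. So, after rescaling, $W_0$ is spanned by two linear forms. Let $M\subset\mathcal O_{D'}(1)$ be the sheaf they generate.

The kernel of $\mathcal O^2\to M$ contains $\mathcal O(-1)$ with finite colength. Hence for $i\ge2\sigma$ the two forms generate $H^0(M(i))$, and $H^1(M(i))=0$. It follows that
$$\omega(y+i\sigma)=\chi(M(i))-h^0(M(i)(-\Gamma')).$$
Taking $i=2\sigma$ gives $\chi(M)=y$. For larger $i$, the formula shows that $N=M\otimes L'$ has
$$h^0(N)=\psi_3(o_3+2p)=4,\qquad h^0(N(-1))=\psi_3(o_3+2p-\sigma)\ge1.$$
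So all sections of $N$ lie in a subsheaf $\mathcal O_{D'}(1)$, which is proper because $\sigma<2p$. But $M$ and $L'$ are globally generated, hence so is $N$. This is a contradiction. $\square$

**Remark.** (i) The exponent of $s_{i+1}$ in (1.1) and (1.2) cannot be lowered. Let $l\ge3$, and suppose that $C$ lies on a threefold of degree $s_3$. For $k=\lceil\sqrt{6s_1}\rceil$ we have $\binom{k+3}3>ks_1+1\ge h_C(k)$. So some form of degree $k$ vanishes on $C$ but not on the threefold, and the flag condition gives $s_2\le ks_3$. Thus part (a) of the Theorem forces $s_1>(s_2/s_3-1)^2/6$.

(ii) The hypotheses of [D] imply (1.1). For $\kappa\ge16$, both (1.1) and (1.2) follow from $s_i\ge\kappa s_{i+1}^{5/2}$, whatever $r$ and $l$ are. Part (d) gives in particular $R=O(s_2^2)$.

(iii) Two questions are not settled here. We do not know whether the factor $s_{i+2}/s_{i+3}$ can be removed from (1.2) when $G_1<\gamma_1$. Nor do we know the exact value of $G_1$ in that case.
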